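\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.4cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\F}{\mathbb F}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\cV}{\mathcal V}
\newcommand{\cK}{\mathcal K}
\newcommand{\cD}{\mathcal D}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\Hess}{\operatorname{Hess}}

\title{Nondegenerate Superintegrable Systems in Spaces of Any Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Quadratically superintegrable systems with nondegenerate potential have so
far been classified in dimension two, and on conformally flat spaces of
dimension three. We classify them in every dimension $n$, with no assumption
on the metric or on the number of linearly independent integrals. Each arises
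from a commutative Frobenius algebra of dimension $n+2$. Over the complex
numbers each is St\"ackel equivalent to a system in flat space or on the
sphere, and the equivalence classes correspond to the Gorenstein algebras of
dimension $n+2$. There are exactly $n+3$ Riemannian classes. The conjecture
that all complex systems are limits of the generic system on the sphere is
true for $n\le11$ and false for $n\ge12$. For $n\ge4$, equivalence to constant
curvature fails if the potential has even one parameter fewer.
\end{abstract}

\section{Introduction}

Kalnins, Kress, Miller and Winternitz \cite{KKMW} listed the quadratically
superintegrable potentials in the Darboux spaces. They found that coupling
constant metamorphosis, also called the St\"ackel transform \cite{HGDR,BKM},
relates each of them to a system in the complex plane or on the complex
two-sphere. This was later extended to all surfaces \cite{KKM2,KKMP}, and to
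nondegenerate potentials on conformally flat spaces of dimension three
\cite{KKM4,CK}. The three-dimensional theory rests on the ``$5\Rightarrow6$
theorem'' \cite{KKM3}, which says that five independent integrals force a
sixth.

In higher dimensions Kress, Sch\"obel and Vollmer \cite{KSV1,KSV2} treat
\emph{abundant} systems, those assumed to have $n(n+1)/2$ linearly independent
integrals. They show that these live on conformally flat spaces, and reduce
them to a quadratic equation for a cubic form. When the metric already has
constant curvature, Vollmer \cite{V1,V2,V3} describes abundant systems by
possibly non-unital Frobenius algebras. These works do not decide whether a
nondegenerate system must be abundant, whether it must be equivalent to one of
constant curvature, or what the equivalence classes are. We answer all three
questions.

Our considerations are local. The field $\F$ is either $\R$, with smooth data
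and a metric of any signature, or $\C$, with holomorphic data. Let $(M,g)$ have
dimension $n\ge2$. We use $g$ to identify vectors with covectors and bilinear
forms with endomorphisms. A \emph{system} is a family of Hamiltonians
\[
H=g(p,p)+V,\qquad V\in\cV,
\]
where $\cV$ is a linear space of functions containing the constants. Let $\cK$
be the space of rank two Killing tensors $K$ such that the form
$K(\nabla V,\cdot)$ is closed for every $V\in\cV$. Each of them gives an
integral
\[
F_K=K(p,p)+V_K,\qquad dV_K=K(\nabla V,\cdot).
\]
The system is \emph{superintegrable} if, for some $V\in\cV$, the differentials
$dF_K$ attain rank $2n-1$. We discard the points of $M$ over which this rank is
not attained. The system is \emph{nondegenerate} if the map
$V\mapsto(V,dV,\Delta V)$ is a bijection from $\cV$ to $\F^{n+2}$ at each
point. Thus the additive constant counts as one of $n+2$ parameters. The
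\emph{St\"ackel transform} by a nowhere vanishing $U\in\cV$ (positive if
$\F=\R$) is the system $(Ug,\cV/U)$. An \emph{isomorphism} of systems is an
isometry that matches their spaces of potentials.

A \emph{Frobenius algebra} will mean a finite-dimensional commutative
associative unital $\F$-algebra $A$ with a linear form $\theta$ such that
$\ip ab=\theta(ab)$ is nondegenerate. An algebra has such a form exactly when
it is Gorenstein. For $\dim A=n+2$ and $b\in A$ put
\begin{equation}\label{model}
\begin{gathered}
M(A,\theta,b)=\{x\in A\text{ invertible}:\ \theta(x^2)=0,\ \theta(bx^{-2})=1\},\\
g=\theta(dx^2),\qquad V_a=\theta(ax^{-2}),\quad a\in A .
\end{gathered}
\end{equation}
We only consider data for which this set is nonempty. The choice $A=\C^{n+2}$
gives the \emph{generic system} $a_0+\sum_{i=1}^{n+1}a_i/s_i^2$ on the sphere
and its St\"ackel transforms.

\begin{theorem}\label{T1}
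Every system \eqref{model} is nondegenerate and superintegrable. Every
nondegenerate superintegrable system is locally isomorphic to one of them. In
particular its metric is conformally flat and $\dim\cK=n(n+1)/2$.
\end{theorem}

\begin{theorem}\label{T2}
\emph{(a)} Every complex nondegenerate superintegrable system is locally
St\"ackel equivalent to one in flat space or on the sphere. Two complex systems
\eqref{model} have St\"ackel equivalent open subsets if and only if their
algebras are isomorphic.

\emph{(b)} Every real nondegenerate superintegrable system whose signature is
not $(k,k)$ is locally St\"ackel equivalent to one on a real space of constant
curvature. This fails in each signature $(k,k)$ with $k\ge2$. In the Riemannian
case there are exactly $n+3$ classes, listed in Table~\ref{tab}.
\end{theorem}

It has been conjectured (see \cite[Section 1]{V3}) that all nondegenerate
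systems come from the generic one by St\"ackel transforms and contractions.

\begin{theorem}\label{T3}
A complex system \eqref{model} is locally a limit of St\"ackel transforms of
the generic system if and only if $A$ is smoothable. All systems are such
limits if $n\le11$, and for every $n\ge12$ some are not.
\end{theorem}

The last theorem shows how far the hypothesis of nondegeneracy is needed.

\begin{theorem}\label{T4}
\emph{(a)} For a Riemannian superintegrable system, near each point of a dense
open set, $\dim\cV\le n+2$, and equality implies nondegeneracy.

\emph{(b)} For every $n\ge4$ there is a Riemannian superintegrable system with
$\dim\cV=n+1$ whose metric is not conformally flat. For $n=3$ there is a
Riemannian superintegrable geodesic flow whose metric is not conformally flat.
No St\"ackel transform of these systems has constant curvature.
\end{theorem}

Section~\ref{S2} constructs the integrals of \eqref{model}.
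Section~\ref{S3} proves the converse, in the following steps.
\begin{enumerate}
\item We use functional independence to show that the integrability condition
for the Killing tensors holds identically.
\item We regard the potentials as parallel sections of a bundle of rank $n+2$.
\item We construct an associative product on that bundle and integrate its
differential equation.
\end{enumerate}
Section~\ref{S4} relates the systems to spaces of constant curvature and
proves Theorems~\ref{T2} and~\ref{T3}. Section~\ref{S5} proves
Theorem~\ref{T4}.

\section{Systems generated by Frobenius algebras}\label{S2}

\subsection{A rank condition for superintegrability}\label{S21}

Suppose that $\cV$ contains $n$ functions with independent differentials.
Define endomorphisms $B_X$ by requiring $\nabla_X\nabla V=-3B_X\nabla V$ for
these $n$ functions. For $K\in\cK$, closedness of $K(\nabla V,\cdot)$ gives
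\[
(\nabla_XK)(Y,Z)-(\nabla_YK)(X,Z)=3K(Y,B_XZ)-3K(X,B_YZ).
\]
Add the same identity with $Y$ and $Z$ interchanged. By the Killing equation
the left side of the sum is $3(\nabla_XK)(Y,Z)$. Hence
\begin{equation}\label{dK0}
(\nabla_XK)(u,u)=2K(u,B_Xu)-2K(X,B_uu).
\end{equation}
In particular $K$ is determined by its value at one point.

The derivative of $F_K$ in a vertical direction $Y$ is $2K(p,Y)$. In a
horizontal direction $X$ it is
\[
2K(p,B_Xp)+K(X,q),\qquad q=\nabla V-2B_pp
\]
(compare \cite[Lemma 6.2]{KSV1}). So the rank of the $dF_K$ equals the rank of
\begin{equation}\label{rank}
\cK\longrightarrow T_zM\oplus T_zM,\qquad K\longmapsto(Kp,Kq).
\end{equation}
The following consequence is the key to the classification.

\begin{lemma}\label{L1}
Suppose that \eqref{rank} has rank $2n-1$ for some $p,q\in T_zM$. Let $N(u)$ be
an endomorphism of $T_zM$ depending polynomially on $u\in T_zM$. If
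\[
N(u)Ku=KN(u)u\qquad\text{for all }u\text{ and all }K\in\cK,
\]
then every $N(u)$ is a multiple of the identity.
\end{lemma}

\begin{proof}
For generic $(u,q)$ the map $K\mapsto(Ku,Kq)$ has rank $2n-1$. Its image is
then the whole hyperplane $\{(X,Y):g(X,q)=g(Y,u)\}$. Given $Y\perp u$, choose
$K$ with $Ku=0$ and $Kq=Y$. Then $KN(u)u=0$, so $g(Y,N(u)u)=0$. Hence
$N(u)u=\lambda u$ for a scalar $\lambda$, and $N(u)Ku=\lambda Ku$ for all $K$.
The vectors $Ku$ fill $T_zM$, so $N(u)=\lambda\,\mathrm{Id}$. The conclusion
extends to all $u$ by continuity.
\end{proof}

\subsection{The spaces, potentials and integrals}\label{S22}

We prove the first sentence of Theorem~\ref{T1}. The normal space of
$M=M(A,\theta,b)$ at $x$ is spanned by $x$ and $bx^{-3}$. It is nondegenerate,
since $\ip xx=0$ and $\ip x{bx^{-3}}=1$. Thus $M$ is a section of the null cone
of $A$, and $g$ is a conformally flat metric.

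Suppose that $V_a$ and $dV_a$ vanish at $x$. Then $ax^{-3}$ is orthogonal to
$x$ and to $T_xM$, so $ax^{-3}=\lambda x$. Along a geodesic through $x$,
\[
\ddot V_a=6\theta(ax^{-4}\dot x^2)-2\theta(ax^{-3}\ddot x)=8\lambda\,g(\dot x,\dot x).
\]
If $\Delta V_a$ also vanishes, then $a=0$. So the system is nondegenerate.

Take a trajectory of energy $E$, with time scaled so that $\dot x=p$ and
$\nabla_t\dot x=-\frac12\nabla V_a$. Put $c=a-Eb$. The vector
$\ddot x-cx^{-3}$ is orthogonal to $T_xM$ by the equation of motion. It is
orthogonal to $x$ because $\ip{\ddot x}x=-g(p,p)=V_a-E$. Hence
$\ddot x=cx^{-3}+\lambda x$ for a scalar function $\lambda(t)$. The elements
$J_-=x^2$, $J_0=xp$ and $J_+=p^2+cx^{-2}$ of $A$ therefore satisfy
\[
\dot J_-=2J_0,\qquad \dot J_0=J_++\lambda J_-,\qquad \dot J_+=2\lambda J_0 .
\]
This is an $A$-valued version of the familiar $\mathfrak{sl}_2$ mechanism
\cite{BH}. For any symmetric bilinear form $\beta$ on $A$, the quantity
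\begin{equation}\label{integrals}
\beta(J_-,J_+)-\beta(J_0,J_0)=\beta\bigl(x^2,\,p^2+(a-Hb)x^{-2}\bigr)-\beta(xp,xp)
\end{equation}
is conserved. Its quadratic part does not depend on $a$, and so belongs to
$\cK$.

Fix $x$ and take $\beta$ with $\beta(x^2,\cdot)=0$. At $x$ the quadratic part
is $-\beta(xp,xp)$. This is an arbitrary quadratic form on $T_xM$, because
$x\notin T_xM$. By \eqref{dK0}, $\dim\cK=n(n+1)/2$, and \eqref{integrals} gives
all of $\cK$. The map \eqref{rank} now has rank $2n-1$ whenever $p$ and $q$ are
independent. If $\nabla V\ne0$, this holds for small $p$ in any direction other
than that of $\nabla V$. The system is therefore superintegrable.

\section{Completeness of the construction}\label{S3}

In this section $(g,\cV)$ is an arbitrary nondegenerate superintegrable system,
so Lemma~\ref{L1} applies at each point. We write $|u|^2=g(u,u)$ and
$R(X,Y)=[\nabla_X,\nabla_Y]-\nabla_{[X,Y]}$. For a symmetric form $h$ we put
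\[
(h\wedge g)(X,u)=h(X,X)|u|^2+h(u,u)|X|^2-2h(X,u)g(X,u).
\]

\subsection{The equations for the potential}

If $dV=0$ at a point, closedness of $K(\nabla V,\cdot)$ says that $\Hess V$
commutes with every $K$ there. By Lemma~\ref{L1} it is a multiple of $g$. Hence
the trace-free part of $\Hess V$ is a linear function of $dV$. For any vector
field $w$ we can thus write
\begin{equation}\label{hess}
\Hess V(X,Y)=-3\,dV(X\circ Y)+\Lambda\,g(X,Y),\qquad \Lambda=\tfrac1n\Delta V+dV(w),
\end{equation}
where $X\circ Y=C(X,Y)=C_XY$ is a commutative product depending on $w$.

By nondegeneracy, $d\Lambda(X)=S(X,\nabla V)+\tau(X)\Lambda$ for some tensors
$S$ and $\tau$. Adding $w'$ to $w$ adds $g(w',\cdot)$ to $\tau$. So there is a
unique $w$ for which
\begin{equation}\label{dLam}
d\Lambda(X)=S(X,\nabla V),
\end{equation}
and we make this choice. In the integrability conditions of these equations,
$\nabla V$ and $\Lambda$ take arbitrary values at each point. The coefficient
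of $\Lambda$ in $d(d\Lambda)=0$ shows that $S$ is symmetric. Its coefficient in
the Ricci identity for $\nabla V$ shows that $g(X\circ Y,Z)$ is totally
symmetric. The rest of the Ricci identity is
\begin{equation}\label{gauss}
R(X,Y)Z=-3\bigl[(\nabla_XC)(Y,Z)-(\nabla_YC)(X,Z)\bigr]-9[C_X,C_Y]Z+S(X,Z)Y-S(Y,Z)X .
\end{equation}
Define
\begin{gather*}
\rho=g(R(X,u)u,X),\qquad \kappa=g(X\circ X,u\circ u)-|X\circ u|^2,\\
\delta=g\bigl((\nabla_uC)(u,X),X\bigr)-g\bigl((\nabla_XC)(X,u),u\bigr).
\end{gather*}
Put $Y=Z=u$ in \eqref{gauss} and pair with $X$. The parts symmetric and skew in
$(X,u)$ are
\begin{equation}\label{gauss2}
\rho=-9\kappa-\tfrac12S\wedge g,\qquad 6\delta=S(u,u)|X|^2-S(X,X)|u|^2 .
\end{equation}

\subsection{The equations for the integrals}

The derivation of \eqref{dK0} applies with $B=C$, because the terms in
$\Lambda$ cancel. Thus
\begin{equation}\label{dK}
(\nabla_XK)(Y,Z)=K(Y,X\circ Z)+K(Z,X\circ Y)-2K(X,Y\circ Z).
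\end{equation}
Equations \eqref{hess} and \eqref{dK} are the structure equations of
\cite{KSV1}; see also \cite{CV} for their meaning in affine geometry. We now
show that the integrability condition of \eqref{dK} involves no restriction
on $K$.

Write $u^2=u\circ u$. The Killing equation gives $(\nabla^2_{X,u}K)(u,u)=0$,
while \eqref{dK} gives
\begin{align*}
\tfrac12(\nabla^2_{u,X}K)(u,u)={}&(\nabla_uK)(u,X\circ u)-(\nabla_uK)(X,u^2)\\
&+K\bigl(u,(\nabla_uC)(u,X)\bigr)-K\bigl(X,(\nabla_uC)(u,u)\bigr).
\end{align*}
Substitute \eqref{dK} into the first two terms. The two occurrences of
$K(X\circ u,u^2)$ cancel, leaving
\[
K\bigl(u,\,2u^2\circ X-u\circ(u\circ X)\bigr)-K(X,u\circ u^2).
\]
By the Ricci identity, $\frac12(\nabla^2_{u,X}K)(u,u)=K(R(X,u)u,u)$. Therefore
$K(u,N(u)X)=K(X,N(u)u)$, where
\[
N(u)X=(\nabla_uC)(u,X)+2u^2\circ X-u\circ(u\circ X)-R(X,u)u .
\]
The operator $N(u)$ is self-adjoint, so $N(u)Ku=KN(u)u$. Lemma~\ref{L1} yields
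a symmetric form $\nu$ with
\begin{equation}\label{Nnu}
g(N(u)X,Y)=\nu(u,u)\,g(X,Y).
\end{equation}

Let $\mathcal N(u,u';X,Y)$ be the polarisation of either side of \eqref{Nnu}.
Evaluating $\mathcal N(u,u;X,X)-\mathcal N(X,X;u,u)$ on both sides gives
$\delta=\nu(u,u)|X|^2-\nu(X,X)|u|^2$. By \eqref{gauss2} there is a function
$\sigma$ such that
\[
\nu=\tfrac16S+32\sigma g .
\]
Next evaluate $\mathcal N(u,u;X,X)+\mathcal N(X,X;u,u)-2\mathcal N(u,X;u,X)$.
The four terms of $N$ contribute $0$, $4\kappa$, $\kappa$ and $-3\rho$, so
$5\kappa-3\rho=\nu\wedge g$. Define
\begin{equation}\label{LP}
L=\tfrac1{24}S-\sigma g,\qquad P=-\tfrac18S-9\sigma g,\qquad m=-d\sigma .
\end{equation}
Eliminating $\rho$ by \eqref{gauss2}, we obtain
\begin{equation}\label{kappa}
\kappa+L\wedge g=0 .
\end{equation}
Since $\nu=-5L-3P$, equation \eqref{Nnu} with $X=Y=u$ reads
\begin{equation}\label{quartic}
g\bigl((\nabla_uC)(u,u),u\bigr)+|u^2|^2+(5L+3P)(u,u)\,|u|^2=0 .
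\end{equation}

\subsection{A flat connection}\label{S33}

Let $\mathcal E=\F x\oplus TM\oplus\F y$, where $x$ and $y$ are formal symbols.
Extend $g$ to a scalar product for which $x$ and $y$ are null and orthogonal to
$TM$, and $\ip xy=1$. Define a metric connection $\cD$ and self-adjoint
endomorphisms $\Phi_X$ by
\begin{align}
\cD_Xx&=X,&\cD_XY&=\nabla_XY-P(X,Y)x-g(X,Y)y,&\cD_Xy&=PX,\label{conn}\\
\Phi_Xx&=X,&\Phi_XY&=X\circ Y+L(X,Y)x+g(X,Y)y,&\Phi_Xy&=LX+m(X)x.\label{Phi}
\end{align}
The connection is modelled on the conformal tractor connection \cite{BEG},
which is applied to superintegrability in \cite{GGK}. We do not assume that $P$
is the Schouten tensor.

For a section $v=Vy-\frac12\nabla V+fx$, the $y$-component of
$(\cD_X+3\Phi_X)v$ is zero. Its other two components are
\begin{equation}\label{comp}
\begin{gathered}
V(P+3L)X-\tfrac12\bigl(\nabla_X\nabla V+3X\circ\nabla V\bigr)+4fX,\\
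df(X)+\tfrac12(P-3L)(X,\nabla V)+3Vm(X).
\end{gathered}
\end{equation}
Take $V\in\cV$ and $f=\frac18\Lambda+3\sigma V$. Then both vanish, by
\eqref{hess}, \eqref{dLam} and \eqref{LP}. These sections span every fibre, so
$\cD+3\Phi$ is flat. Its curvature is $R^{\cD}+3d^{\cD}\Phi+9[\Phi,\Phi]$. The
middle term is self-adjoint and the other two are skew-adjoint. Hence
\begin{equation}\label{flat}
d^{\cD}\Phi=0,\qquad R^{\cD}(X,Y)=-9[\Phi_X,\Phi_Y].
\end{equation}

The commutator $[\Phi_X,\Phi_Y]$ kills $x$. On $TM$, the form
$\ip{[\Phi_X,\Phi_Y]Z}W$ is an algebraic curvature tensor with sectional form
$\kappa+L\wedge g$. It vanishes by \eqref{kappa}. With the notation
$(a\otimes b)c=\ip bc\,a$, it follows that
\[
[\Phi_X,\Phi_Y]=x\otimes\Omega(X,Y)-\Omega(X,Y)\otimes x,\qquad \Omega(X,Y)\in TM .
\]
Apply the Jacobi identity for $\Phi_X,\Phi_Y,\Phi_Z$ to $u\in TM$ and pair with
$u$. This gives
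\[
\sum_{\rm cyclic}g(\Omega(X,Y),u)\,g(Z,u)=0 .
\]
Taking $u\perp X,Y$ shows that $\Omega(X,Y)$ lies in the span of $X$ and $Y$.
So $\Omega(X,\cdot)$ induces a scalar $-\omega(X)$ on $TM/\F X$. Here $\omega$
is linear, being a multiple of a trace. For independent $X,Y$ the difference
between the two sides of
\[
\Omega(X,Y)=\omega(Y)X-\omega(X)Y
\]
lies in $\F X\cap\F Y$, so this equality holds.

\subsection{The product}

Put $\Psi_X=\Phi_X+\omega(X)\,x\otimes x$. Since
$[\Phi_X,x\otimes x]=X\otimes x-x\otimes X$, the operators $\Psi_X$ commute.
The vector $x$ is cyclic for the unital algebra that they generate, because
$\Psi_Xx=X$ and $\Psi_XX\equiv|X|^2y$ modulo $x^\perp$. Evaluation at $x$
therefore identifies this algebra with the fibre of $\mathcal E$.

We obtain a smooth commutative associative product $*$ on $\mathcal E$, with
unit $x$ and with $X*a=\Psi_Xa$. All its multiplication operators are
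self-adjoint, so $\gamma(a,b,c)=\ip{a*b}c$ is totally symmetric.

\begin{lemma}\label{L2}
The form $\omega$ vanishes, the connection $\cD$ is flat, and
$(\cD_W{*})(a,b)=-W*a*b$.
\end{lemma}

\begin{proof}
Define symmetric trilinear forms
\[
q_W(a,b,c)=\ip{W*a}{b*c},\qquad Q_W=\cD_W\gamma+q_W .
\]
We must show that $\omega=0$ and $Q=0$. Flatness then follows from
\eqref{flat}.

\emph{Step 1: symmetries of $Q$.} Differentiating $\gamma(x,b,c)=\ip bc$ gives
$Q_W(x,\cdot,\cdot)=0$. By \eqref{flat},
\begin{equation}\label{dPsi}
d^{\cD}\Psi(W,X)=d\omega(W,X)\,x\otimes x+\Omega(W,X)\otimes x+x\otimes\Omega(W,X).
\end{equation}
On the other hand $\Psi_X$ is multiplication by $\cD_Xx$, and $R^{\cD}x=0$.
Hence
\begin{equation}\label{skew}
\ip{d^{\cD}\Psi(W,X)b}c=Q_W(X,b,c)-Q_X(W,b,c).
\end{equation}
So $Q_W(X,Y,Z)$ is symmetric in its four tangent arguments. Its value
$Q_u(u,u,u)$ is the left side of \eqref{quartic}. Thus $Q_W$ vanishes when all
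three arguments lie in $x^\perp=\F x\oplus TM$.

Put $e_W(X,Y)=Q_W(X,Y,y)$. Equation \eqref{skew} with $b=Y$ and $c=y$ gives
\begin{equation}\label{e1}
e_W(X,Y)-e_X(W,Y)=\omega(X)g(W,Y)-\omega(W)g(X,Y).
\end{equation}

\emph{Step 2: the derivative of associativity.} Differentiating the totally
symmetric form $\ip{a*b}{c*d}$ shows that
\begin{equation}\label{cocycle}
Q_W(a,b,c*d)+Q_W(a*b,c,d)\quad\text{is totally symmetric in }a,b,c,d.
\end{equation}
Compare its values at $(X,X,Y,Y)$ and $(X,Y,X,Y)$. Since $X*Y\equiv g(X,Y)y$
modulo $x^\perp$, we get
\begin{equation}\label{e2}
e_W\wedge g=0 .
\end{equation}

\emph{Step 3: the Ricci identity for $\gamma$.} Apply $d^{\cD}$ to
$\cD\gamma=Q-q$. Evaluate on the directions $(W,Z)$ and the arguments
$(u,u,u)$, with $u\in TM$. Abbreviate
\[
\xi=g(W,u)e_Z(u,u)-g(Z,u)e_W(u,u),\qquad \eta=g(\Omega(W,Z),u)\,|u|^2 .
\]
By \eqref{flat} the left side is $-3\gamma(R^{\cD}(W,Z)u,u,u)=27\eta$. By
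\eqref{conn} and Step 1, $d^{\cD}Q$ contributes $3\xi$. Since
$q_Z(a,a,a)=\gamma(\Psi_Za,a,a)$, the contribution of $d^{\cD}q$ is
\[
\gamma\bigl(d^{\cD}\Psi(W,Z)u,u,u\bigr)+(\cD_W\gamma)(Z*u,u,u)-(\cD_Z\gamma)(W*u,u,u)=\eta-\xi .
\]
Here we used \eqref{dPsi} and $\cD\gamma=Q-q$; the two terms in $q$ cancel by
associativity. Thus $27\eta=4\xi-\eta$, that is, $\xi=7\eta$.

Equivalently, the quadratic forms $h_W(u)=e_W(u,u)-7\omega(W)|u|^2$ satisfy
$g(W,u)h_Z(u)=g(Z,u)h_W(u)$. By unique factorisation,
$h_W(u)=2g(W,u)\varphi(u)$ for a single linear form $\varphi$. Hence
\[
e_W(X,Y)=7\omega(W)g(X,Y)+g(W,X)\varphi(Y)+g(W,Y)\varphi(X).
\]
Equation \eqref{e1} now gives $\varphi=8\omega$. Evaluate \eqref{e2} on
orthogonal non-null vectors $W,Y$. The result is $30\,\omega(W)|W|^2|Y|^2=0$.
So $\omega=0$ and $e=0$.

\emph{Step 4: the remaining components.} Note that $y*X\in x^\perp$. Comparing
$(y,X,Y,Z)$ with $(y,Y,X,Z)$ in \eqref{cocycle} gives
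\[
Q_W(y,y,X)\,g(Y,Z)=Q_W(y,y,Y)\,g(X,Z),
\]
so $Q_W(y,y,X)=0$. Comparing $(y,y,X,Y)$ with $(y,X,y,Y)$ then gives
$Q_W(y,y,y)\,g(X,Y)=0$. Hence $Q=0$.
\end{proof}

\subsection{Integration}

Trivialise $\mathcal E$ by $\cD$-parallel sections near a point $z_0$. Let $A$
be the fibre at $z_0$, with its product now written $ab$, and put
$\theta(a)=\ip a1$. Then $\ip ab=\theta(ab)$, so $(A,\theta)$ is a Frobenius
algebra. The section $x$ becomes a map $M\to A$ with
\[
x(z_0)=1,\qquad \theta(x^2)=0,\qquad g=\theta(dx^2).
\]
By Lemma~\ref{L2}, along any curve the product $*$ obeys the ordinary
differential equation $\frac d{dt}(a*b)=-\dot x*(a*b)$ for constant $a,b$. The
product $ab/x$ obeys the same equation and agrees with $*$ at $z_0$. Hence
$a*b=ab/x$.

The sections $v$ of Section~\ref{S33} satisfy $dv=-3v\,dx/x$. So $v=ax^{-3}$
with $a$ constant, and $V=\ip vx=\theta(ax^{-2})$. Let $b$ be the element that
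corresponds to $V=1$. Then $x$ is a local isomorphism onto $M(A,\theta,b)$.
Together with Section~\ref{S22}, this proves Theorem~\ref{T1}.\qed

\subsection{Uniqueness of the algebra}

\begin{lemma}\label{L3}
Suppose that a local isomorphism from $M(A,\theta,b)$ to $M(A',\theta',b')$
takes $x$ to $x'$. Then there is an algebra isomorphism $A\to A'$ taking
$\theta(x^2\,\cdot)$ to $\theta'(x'^2\,\cdot)$.
\end{lemma}

\begin{proof}
We check that the intrinsic construction above, applied to $M(A,\theta,b)$,
returns $A$ with the product $ac/x$. Let $y$ be the null normal with
$\ip xy=1$. Ordinary differentiation in $A$ has the form \eqref{conn} for some
symmetric $P'$. Multiplication by $X/x$ has the form \eqref{Phi} for some
$C',L',m'$.

The sections $v=ax^{-3}$ satisfy $dv+3v\,dx/x=0$. So their tangential part is
$-\frac12\nabla V_a$, and the primed versions of \eqref{comp} vanish. Let
$3\sigma'$ be the value of $f$ for $V=1$. The case $V=1$ gives
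$P'+3L'=-12\sigma'g$ and $m'=-d\sigma'$. The general case then gives
\eqref{hess} and \eqref{dLam}, with $C=C'$, $\Lambda=8f-24\sigma'V$ and
$S=24(L'+\sigma'g)$. So \eqref{LP} holds for the primed quantities.

Differentiating $ac/x$ gives \eqref{quartic} for $L',P'$. Thus
$5L'+3P'=5L+3P$, which forces $\sigma'=\sigma$. Hence the two versions of
$\Phi$ agree, and so do the products that they generate. Finally, $a\mapsto ax$
is an isomorphism from $A$ to this algebra, and it pulls the scalar product
back to $\theta(x^2ac)$.
\end{proof}

\section{Relation to spaces of constant curvature}\label{S4}

\subsection{St\"ackel transforms and characters}\label{S41}

For $U=\theta(b'x^{-2})$, the map $x\mapsto\sqrt U\,x$ identifies the St\"ackel
transform of $M(A,\theta,b)$ by $U$ with an open subset of $M(A,\theta,b')$.
So coupling constant metamorphosis just changes $b$. Also, for an invertible
$c\in A$, the map $x\mapsto cx$ identifies the systems built from
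$\theta(c^2\,\cdot)$ with those built from $\theta$.

Let $\chi:A\to\F$ be a character, that is, a unital algebra homomorphism.
Define $b'$ by $\theta(b'\,\cdot)=\chi$. Then $U=\chi(x)^{-2}$ vanishes nowhere,
and is positive if $\F=\R$. The transformed space is an open subset of
\[
\{x:\ \ip xx=0,\ \ip{b'}x=\pm1\},
\]
which has constant curvature $-\ip{b'}{b'}=-\chi(b')$. The element $b'$ spans
the socle of the local factor of $A$ that belongs to $\chi$. So the curvature
is nonzero if this factor is $\F$, and zero otherwise.

In dimension at least three there are no other ways to reach constant
curvature.

\begin{lemma}\label{L4}
If $n\ge3$ and an open subset of $M(A,\theta,b)$ has constant curvature, then
$\theta(b\,\cdot)$ is a multiple of a character $A\to\F$.
\end{lemma}

\begin{proof}
Let $K_0$ be the curvature. The Gauss equation for \eqref{conn} is
$\rho=P\wedge g$. As $n\ge3$, it gives $P=\frac12K_0g$. So
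$\ell=y-\frac12K_0x$ is a constant vector with $\ip\ell x=1$. By homogeneity
and analytic continuation,
\[
\theta(bx^{-2})\,\ip\ell x^2=1
\]
at all invertible points of the complexified null cone.

The intersection of that cone with $\ell^\perp$ therefore lies in the union of
the kernels of the complex characters. This intersection is a quadric of rank
at least $n\ge3$, so it is irreducible and spans $\ell^\perp$. Hence
$\ip\ell\cdot$ is a multiple of one character $\chi$, which is real if
$\F=\R$. Then $V_b$ is a multiple of $\chi(x^{-2})$, and the claim follows from
nondegeneracy.
\end{proof}

\subsection{Complex spaces}

Every finite-dimensional complex algebra has a character. Any two Frobenius
forms on it differ by an invertible factor, and every invertible element is a
square. Together with Theorem~\ref{T1}, Lemma~\ref{L3} and Section~\ref{S41},
this proves Theorem~\ref{T2}(a). Every Gorenstein algebra of dimension $n+2$
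occurs, since its null cone contains invertible points.

As a check, take $n=3$. The numbers of local Gorenstein algebras of dimensions
$1,\dots,5$ are $1,1,1,2,3$. So there are $3+2+2+3=10$ pairs $(A,\chi)$ of flat
type, in agreement with the ten Euclidean potentials of \cite{KKM07}.

For $n\ge6$ there are uncountably many classes. Indeed, a smooth ternary cubic
$f$ defines the eight-dimensional Gorenstein algebra
$\C[\partial_1,\partial_2,\partial_3]/\mathrm{Ann}(f)$. This algebra determines
$f$ up to linear equivalence, and we may add $n-6$ factors $\C$ to it.

\subsection{Real spaces}

If $g$ has signature $(r,s)$, then $A$ has signature $(r+1,s+1)$. A real
algebra with no real character has only local factors with residue field $\C$.
It is therefore a complex algebra. Multiplication by $i$ reverses the sign of
$\theta(x^2)$, so $r=s$. In every other signature a real character exists, and
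Section~\ref{S41} applies. For $k\ge2$ the real algebra $\C^{k+1}$ gives systems
of signature $(k,k)$, and by Lemma~\ref{L4} none of their transforms has
constant curvature.

Now let $g$ be positive definite. Exactly one of the mutually orthogonal local
factors of $A$ is not positive definite, and it has one negative direction. A
positive definite factor has no nilpotents and is not $\C$, so it is $\R$.

If the exceptional factor has residue field $\C$, its signature is neutral, so
it is $\C$. Otherwise it is $\R$, or it has a maximal ideal $\mathfrak m\ne0$
with residue field $\R$. In the last case let $d$ be maximal with
$\mathfrak m^d\ne0$. If $d\ge3$, then $\mathfrak m^{d-1}$ is a null subspace of
dimension at least two, which is impossible. So $\mathfrak m^2$ lies in the
one-dimensional socle $\R\epsilon$.

Normalise $\theta(\epsilon)=1$. Changing $\theta$ by the square of an element
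$1+t\epsilon$, we can arrange $\theta(1)=0$. The orthogonal complement of
$\{1,\epsilon\}$ is a Euclidean subspace of $\mathfrak m$. The factor is thus
\[
A_k=\R1\oplus\R^k\oplus\R\epsilon,\qquad
ww'=(w\cdot w')\,\epsilon,\quad w\epsilon=\epsilon^2=0\quad(w,w'\in\R^k),
\]
with $0\le k\le n$. In every case the form of the given signature is unique up
to automorphisms and squares of invertible elements.

We obtain the $n+3$ algebras of Table~\ref{tab}. They are pairwise
non-isomorphic, so by Lemma~\ref{L3} the classes are distinct. The potentials
are found by evaluating $\theta(ax^{-2})$ on a section $\chi(x)=1$. For
example, in $A_k$,
\[
(1+w+t\epsilon)^{-2}=1-2w+(3|w|^2-2t)\epsilon,
\]
and on the null cone $-2t$ is the sum of the squares of all $n$ Cartesian
coordinates. This proves Theorem~\ref{T2}(b).\qed

\begin{table}[ht]
\caption{The Riemannian nondegenerate systems up to St\"ackel equivalence.
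Here $0\le k\le n$, and $\zeta,\alpha$ are complex.}\label{tab}
\begin{center}
\renewcommand{\arraystretch}{2}
\small
\begin{tabular}{|c|c|c|}
\hline
Algebra & Space & Potential\\
\hline\hline
$\R^{n+2}$ & $\sum_{i=1}^{n+1}s_i^2=1$ &
$\displaystyle a_0+\sum_{i\le n+1}\frac{a_i}{s_i^2}$\\[1ex]
\hline
$\R^n\oplus\C$ & $\sum_{i=1}^{n-1}s_i^2+\mathrm{Re}\,\zeta^2=-1$ &
$\displaystyle a_0+\sum_{i<n}\frac{a_i}{s_i^2}+\mathrm{Re}\frac{\alpha}{\zeta^2}$\\[1ex]
\hline
$\R^{n-k}\oplus A_k$ & Euclidean &
$\displaystyle a_0+\sum_{i\le k}(4cx_i^2+a_ix_i)+\sum_{i>k}\Bigl(cx_i^2+\frac{a_i}{x_i^2}\Bigr)$\\[1ex]
\hline
\end{tabular}
\end{center}
\end{table}

For $n=2$ the last row consists of the potentials {\bf E1}, {\bf E2} and
{\bf E3$'$} of \cite{KKMW}. The four Darboux metrics are their transforms by
$4x_1$, $1+x_2^{-2}$, $4+x_1^2+x_2^2$ and $(a+2)x_1^{-2}+(a-2)x_2^{-2}$.

\subsection{Limits of the generic system}

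We call a complex nondegenerate system $(g,\cV)$ a \emph{limit} of systems
$(g_j,\cV_j)$ near a point if, uniformly on a neighbourhood of that point,
$g_j\to g$ and suitable bases of $\cV_j$ converge to a basis of $\cV$. This
covers B\^ocher contractions \cite{KMS}. An algebra of dimension $d$ is
\emph{smoothable} if its multiplication table is a limit of tables of algebras
isomorphic to $\C^d$.

The product $*$ at a point is a continuous function of a finite jet of $g$ and
of a basis of $\cV$. So the algebra of a limit of transforms of the generic
system is smoothable.

Conversely, let $A_j\cong\C^{n+2}$ be algebra structures on the vector space
$A$ that converge to the given one. For large $j$, $\theta$ is a Frobenius form
on $A_j$. The two equations in \eqref{model} have independent differentials. By
the implicit function theorem, the spaces $M(A_j,\theta,b)$ converge to
$M(A,\theta,b)$ near any given point, together with their metrics and
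potentials. Each $M(A_j,\theta,b)$ is a transform of the generic system.

It remains to quote three facts.
\begin{itemize}
\item Every complex Gorenstein algebra of dimension at most $13$ is smoothable
\cite{CJN}.
\item A general local Gorenstein algebra with Hilbert function $(1,6,6,1)$,
which has dimension $14$, is not smoothable. This example is due to Iarrobino;
see \cite{CJN}.
\item A product of algebras is smoothable if and only if every factor is
\cite{BJ}.
\end{itemize}
Adding $n-12$ factors $\C$ to Iarrobino's example completes the proof of
Theorem~\ref{T3}.\qed

\section{Potentials with fewer parameters}\label{S5}

\subsection{The bound on the number of parameters}

Let $g$ be positive definite and the system superintegrable. On a dense open
set, the self-adjoint endomorphisms that commute with all $K\in\cK$ form,
locally, a vector bundle. Suppose that it has a non-scalar section. On a
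smaller open set, a spectral projection of that section gives a smooth field of
orthogonal involutions $\iota\ne\pm1$ commuting with $\cK$.

The map $(z,p)\mapsto(z,\iota p)$ preserves every $F_K$. For generic $p$, the
common kernel of the $dF_K$ is spanned by the Hamiltonian vector field, whose
projection to $M$ is $2p$. Hence $\iota p$ is parallel to $p$ for generic $p$,
a contradiction.

So only scalars commute with $\cK$. Closedness of $K(\nabla V,\cdot)$ expresses
$[K,\Hess V]$ linearly in $dV$. It therefore expresses the trace-free part of
$\Hess V$ linearly in $dV$. Taking the divergence expresses
$(1-\frac1n)\,d\Delta V$ linearly in $dV$ and $\Delta V$. Thus $V$ is locally
determined by $(V,dV,\Delta V)$ at any one point. This proves
Theorem~\ref{T4}(a).

\subsection{An example with $n+1$ parameters}

Let $n\ge4$ and $k=n-1$. Take coordinates $x\in\R^k$ and $y\in\R$, with momenta
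$p$ and $p_y$, and put $r=|x|$. Consider $H=H_1+H_2+a_0$, where
\[
H_1=4rT+\alpha r,\qquad T=|p|^2+\sum_{i<k}\frac{b_i}{x_i^2},\qquad
H_2=p_y^2+\frac a{y^2}+\alpha y^2 .
\]
There are $n+1$ parameters $a_0,a,\alpha,b_1,\dots,b_{k-1}$. The part $H_1$ is
a St\"ackel transform of the Kepler system with $k-1$ inverse square terms.
Put $b_k=0$. Besides $H_1$ and $H_2$ we have the integrals
\begin{align*}
L_{ij}&=(x_ip_j-x_jp_i)^2+b_i\frac{x_j^2}{x_i^2}+b_j\frac{x_i^2}{x_j^2},\\
R&=\tfrac12x_kT-p_k\,(x\cdot p)-\tfrac18\alpha x_k,\\
G&=r\Bigl(p_y^2+\frac a{y^2}\Bigr)+4ry^2T-4(x\cdot p)\,yp_y .
\end{align*}
The $L_{ij}$ commute with $r$ and $T$. Conservation of $R$ follows from
\begin{gather*}
\dot x_k=8rp_k,\qquad \dot p_k=-(4T+\alpha)\frac{x_k}r,\\
\dot T=-2(4T+\alpha)\frac{x\cdot p}r,\qquad \frac d{dt}(x\cdot p)=(4T-\alpha)r .
\end{gather*}
For $G$, note that the triples $(r,\,x\cdot p,\,4rT)$ and
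$(y^2,\,\frac12yp_y,\,p_y^2+a/y^2)$ both satisfy
\[
\dot J_-=8J_0,\qquad \dot J_0=J_+-\alpha J_-,\qquad \dot J_+=-8\alpha J_0,
\]
and $G$ is their invariant pairing $J_-J'_++J_+J'_--8J_0J'_0$. The quadratic
parts of all these integrals are independent of the parameters.

To count independent integrals, set $b_i=0$. The $L_{ij}$ give $2k-3$
independent functions of $x\wedge p$. We add $H_1$, $R$, $H_2$ and $G$ in this
order. Each is changed by a flow that preserves all its predecessors. These
flows are, respectively, $p\mapsto p+tx$, rotation in the plane of $x$ and $p$,
translation of $p_y$, and the flow of $H_2$. The total is $2k+1=2n-1$.

With $r=t^2$ the metric is
\[
\frac{|dx|^2}{4r}+dy^2=t^2\Bigl(\frac{dt^2+dy^2}{t^2}+\frac14\,g_{S^{n-2}}\Bigr).
\]
The bracket is a product of two spaces of dimension at least two, with constant
curvatures $-1$ and $4$. Such a product is conformally flat only if the
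curvatures are opposite. So the metric is nowhere conformally flat.

\subsection{An example in three dimensions}

Consider the geodesic Hamiltonian
\[
H=p_1^2+p_2^2+\Bigl(\frac4{x_1^2}+\frac1{x_2^2}\Bigr)p_\phi^2 .
\]
Put $\zeta_1=p_1+2ip_\phi/x_1$, $\zeta_2=p_2+ip_\phi/x_2$ and
$\zeta_3=x_1\zeta_2-x_2\zeta_1$. Along the flow of $H/2$, the logarithmic
derivatives of $\zeta_1,\zeta_2,\zeta_3$ are $-ip_\phi$ times
\[
\frac2{x_1^2},\qquad \frac1{x_2^2},\qquad \frac2{x_1^2}+\frac1{x_2^2},
\]
while $\dot\phi=p_\phi(4/x_1^2+1/x_2^2)$. Hence
\[
p_\phi^2,\quad|\zeta_1|^2,\quad|\zeta_2|^2,\quad|\zeta_3|^2,\quad
\mathrm{Re}\,(e^{i\phi}\zeta_1\zeta_3)
\]
are quadratic integrals. The first four are independent, as is seen near
$p_\phi=0$, and only the fifth involves $\phi$.

The metric is conformal to $d\phi^2+(4/x_1^2+1/x_2^2)(dx_1^2+dx_2^2)$, the
product of a line and a Darboux space of type four. The product of a line and a
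surface is conformally flat only if the surface has constant curvature. Here
the curvature is analytic, and tends to $-\frac14$ as $x_1\to0$ and to $-1$ as
$x_2\to0$. So the metric is not conformally flat on any open set.

St\"ackel transforms are conformal changes, so neither example is equivalent to
a system of constant curvature. This completes the proof of
Theorem~\ref{T4}.\qed

\section{Conclusion}

We have shown that every classical nondegenerate quadratically superintegrable
system is given by the single formula \eqref{model}, with integrals
\eqref{integrals}. The St\"ackel transform changes the element $b$. For
$n\ge3$ the constant curvature members of a class correspond to the characters
of the algebra. The equivalence found in the Darboux spaces thus has a simple
cause, which operates in every dimension: a finite-dimensional commutative
complex algebra always has a character. Abundance and conformal flatness,
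which were hypotheses in earlier work, are consequences.

The position for degenerate potentials is different. In dimension two they too
are equivalent to systems of constant curvature \cite{KKM2,KKMP}. Spaces that
are not conformally flat were known to carry superintegrable systems with
integrals of higher order \cite{KKM13}. Section~\ref{S5} shows that quadratic
integrals suffice in every dimension $n\ge3$, and that for $n\ge4$ the number
$n+2$ of parameters in our results cannot be lowered. We have not classified
the systems with $n+1$ parameters, which are studied in \cite{ERM,NV}. In
particular we do not know whether, for $n=3$, a four-parameter potential forces
conformal flatness.

\end{document}
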